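# A short proof of the Siegel–Shidlovskii theorem on curves

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 11J91, 14G40, 30D35.

**Abstract.** Gasbarri proved that a Zariski dense horizontal $E$-section of a connection on a curve takes values of maximal transcendence degree at the algebraic points which are neither singular nor marked. We give a short proof. It uses one auxiliary function, required to vanish only at the point of evaluation, and applies the product formula to one of its Taylor coefficients. A weak zero lemma suffices, and we deduce it from a composition series. Without the density hypothesis, the same proof shows that the section and its value have equal transcendence degree.

## 1 Introduction.

When do algebraically independent solutions of a linear differential system take algebraically independent values? For $E$-functions, the theorem of Siegel and Shidlovskii says that they do so at every non zero algebraic point where the system is regular ([Si], [Sh], [La]).

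In [Ga], Gasbarri extended this to arbitrary curves. He replaced $E$-functions by *$E$-sections of type $\alpha$*. At $s$ marked points, the $k$-th Taylor coefficient of such a section has a denominator roughly like $k!^\alpha$. The section is holomorphic outside a finite set, and its order of growth is $s/\alpha$ when the ground field is $\mathbb Q$. The general definition, recalled in §6, involves a set $S$ of complex embeddings and an analytic section $f_\sigma$ for each $\sigma\in S$. We prove:

**1.1 Theorem.** *Let $\overline X$ be a smooth projective curve over a number field $K$. Let $(E,\nabla)$ be a vector bundle of rank $m$ with a connection having poles along a divisor $D$. Let $f$ be a horizontal $E$-section of type $\alpha$ with respect to points $p_1,\dots,p_s\in\overline X(K)$, which may lie in $D$, and let $\sigma\in S$. For every algebraic point $q$ outside $D\cup\{p_1,\dots,p_s\}$,*
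$$\operatorname{Trdeg}_K K(f_\sigma(q))=\operatorname{Trdeg}_{K(\overline X)}K(\overline X)(f_\sigma).$$
*In particular, if the image of $f_\sigma$ is Zariski dense in $E$, then $\operatorname{Trdeg}_K K(f_\sigma(q))=m$.*

The last sentence is the main theorem of [Ga] (Theorems 1.6 and 7.1 there). Density is stated only in the first of these, and is needed in both.

The classical proof has four parts: a Padé approximant at the origin, Shidlovskii's lemma with its exact leading constant, the extraction of a full system of independent small linear forms at $q$, and Siegel's linear independence criterion. Gasbarri carries this plan over to curves, using Arakelov degrees, Hilbert schemes and Nevanlinna theory.

Other proofs are known on the projective line. Bertrand [Be2] combines an interpolation determinant with a generalized Shidlovskii lemma. André's proof [An], refined by Beukers [Beu], rests on the Chudnovskys' theorem on $G$-functions. Adamczewski and Faverjon [AF] have recently recovered these results by the classical method. They take the Padé construction and Shidlovskii's lemma as given, and they note that their approach does not substantially simplify the proof of the Siegel–Shidlovskii theorem itself.

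We exchange the classical roles of the points: the auxiliary function is made to vanish at $q$, and the arithmetic is done at a marked point. We then need one non zero algebraic number in place of a system of independent forms. So the Padé approximant at the marked points, the extraction of forms and Siegel's criterion all disappear. From the zero lemma we need only a linear bound with an arbitrary constant, and this has a very short proof. The price is a poorer constant in the intermediate rank inequality 7.1, which does not affect Theorem 1.1.

Several of the ideas are borrowed. The closest earlier work is [Be2], whose determinant already involves conditions at $q$, alongside those at the origin. Converting a numerical relation into a zero at $q$ is also the starting point of [BR] and [An]. The box principle followed by two estimates of a first non zero derivative is the scheme of Gelfond and of the Schneider–Lang theorem [La]. The passage to monomials is Siegel's. Measuring growth separately at each puncture goes back to [Be1]; see also [He]. In §3 the use of Cramer's rule is Shidlovskii's. Lemma 3.2 is an argument of a kind familiar from the factorization of differential operators [PS], though we have not seen it used for a zero lemma. No result of [Ga] is used.

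Section 2 reduces the theorem to a linear statement. Sections 3, 4 and 5 contain the zero lemma, the Schwarz lemma and the bounds for Taylor coefficients. The auxiliary function is built in §6, and §7 concludes.

**1.2 The simplest case.** The following outline may guide the reader. Let $f_1,\dots,f_\ell$ be $E$-functions with rational coefficients, linearly independent over $\mathbb Q(z)$, which solve a system regular at $q\in\mathbb Q^*$. Suppose that their values at $q$ span a $\mathbb Q$-vector space of dimension $r<\ell/12$. The box principle gives a non zero function
$$F=\sum_{i\le \ell}\ \sum_{0\le h<N}c_{ih}(z-q)^{-h}f_i,\qquad c_{ih}\in\mathbb Z,\quad |c_{ih}|\le N^N,$$
vanishing to order $2N$ at $q$. Let $\gamma z^k$ be its first non zero term at the origin. The zero lemma gives $k=O(N)$, so the denominator of $\gamma$ gives $|\gamma|\ge N^{-k}e^{-O(N)}$. The maximum principle on $|z|=N$ gives $|\gamma|\le N^{-k-N}e^{O(N)}$, a contradiction. Hence $\ell\le 12r$, and it remains to apply this to monomials.

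**1.3 Notation.** We put $d=[K:\mathbb Q]$ and $\mathcal K=K(\overline X)$. We write $M_\infty$ for the set of the $d$ embeddings $K\to\mathbb C$ and $M_{fin}$ for the set of finite places. Absolute values are normalized so that $\prod_{v\in M_{fin}\cup M_\infty}|\gamma|_v=1$ for $\gamma\in K^*$. In particular $\prod_{v\in M_{fin}}|k!|_v^{-1}=k!^{\,d}$. A local parameter at a point $y$ is denoted by $t_y$, and is taken in $\mathcal K$ when $y\in\overline X(K)$.

## 2 A criterion for algebraic independence.

Embed $K$ in $\mathbb C$, and let $f_1,\dots,f_m$ be holomorphic near $q\in\overline X(K)$. Consider the monomials of degree at most $n$ in the $f_i$. Let $\ell_n$ be the dimension of their span over $\mathcal K$. Let $r_n$ be the dimension over $K$ of the span of their values at $q$.

**2.1 Lemma.** *If $\ell_n/r_n$ is bounded, then $\nu=\operatorname{Trdeg}_{\mathcal K}\mathcal K(f_1,\dots,f_m)$ and $\theta=\operatorname{Trdeg}_KK(f_1(q),\dots,f_m(q))$ are equal.*

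*Proof:* We have $\ell_n\ge\binom{n+\nu}{\nu}$. On the other hand, $r_n$ is the Hilbert function of an affine variety of dimension $\theta$, so $r_n=O(n^\theta)$. Thus $\nu\le\theta$.

Conversely, take a non trivial polynomial relation over $\mathcal K$ among some of the $f_i$, and divide it by a coefficient of least order at $q$. Evaluating at $q$ gives a non trivial relation among their values. Thus $\theta\le\nu$. ∎

## 3 Differential modules and the Zero Lemma.

Fix $p\in\overline X(K)$ and a non constant $t\in\mathcal K$. The derivation $y'=dy/dt$ extends from $\mathcal K$ to $K((t_p))$. Its field of constants is $K$, and it lowers $\operatorname{ord}_p$ by at most a fixed amount. By a *module* we mean a finite dimensional $\mathcal K$-subspace of $K((t_p))$ which is stable under the derivation.

For $u\in\mathcal K$, let $\deg u$ be the degree of its divisor of poles. The degree of a sum, product or quotient is at most the sum of the degrees. Moreover $\deg u'\le 2\deg u+O(1)$, and $|\operatorname{ord}_pu|\le\deg u$ if $u\neq0$.

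Fix a module $\mathcal M$ and a basis of it. For $F\in\mathcal M$, let $\deg F$ be the largest degree of a coordinate of $F$. The rules above give $\deg F'=O(1+\deg F)$.

**3.1 Theorem (Zero Lemma).** *For non zero $F\in\mathcal M$ we have $\operatorname{ord}_pF\le C_0(1+\deg F)$, with $C_0$ independent of $F$.*

This rests on the following lemma.

**3.2 Lemma.** *There is a finite dimensional $K$-subspace $V\subset\mathcal M$ which contains a non zero element of every non zero submodule of $\mathcal M$.*

*Proof:* Take a maximal chain of submodules $0=\mathcal M_0\subsetneq\dots\subsetneq\mathcal M_n=\mathcal M$, and pick $y_i\in\mathcal M_i\setminus\mathcal M_{i-1}$. Since $\mathcal M$ has finite dimension, $y_i$ is killed by a non zero operator $L_i\in\mathcal K[d/dt]$. The kernel of $L_i$ in $\mathcal M$ has $K$-dimension at most the order of $L_i$. Let $V$ be the sum of these $n$ kernels.

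Given a submodule $G\ne0$, let $i$ be the least index with $G\cap\mathcal M_i\neq0$. By maximality of the chain, $(G\cap\mathcal M_i)+\mathcal M_{i-1}=\mathcal M_i$. So there is $y\in G$ with $y-y_i\in\mathcal M_{i-1}$. Then $y\ne0$, and
$$L_iy=L_i(y-y_i)\in G\cap\mathcal M_{i-1}=0 .$$
Thus $y\in V$. ∎

*Proof of Theorem 3.1:* As $V$ has finite dimension over $K$, both $\deg$ and $\operatorname{ord}_p$ are bounded on $V\setminus\{0\}$.

Let $\mu\le\dim\mathcal M$ be the largest integer such that $F,F',\dots,F^{(\mu-1)}$ are linearly independent over $\mathcal K$. They span a submodule. By Lemma 3.2, some non zero $y\in V$ can be written
$$y=u_0F+u_1F'+\dots+u_{\mu-1}F^{(\mu-1)},\qquad u_i\in\mathcal K .$$
By Cramer's rule, each $u_i$ is a quotient of two determinants of size $\mu$ whose entries are coordinates of $y,F,\dots,F^{(\mu-1)}$. Hence $\deg u_i=O(1+\deg F)$, and so
$$\operatorname{ord}_py\ \ge\ \operatorname{ord}_pF-O(1+\deg F).$$
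Since $\operatorname{ord}_py$ is bounded, the theorem follows. ∎

## 4 Order of growth and the Schwarz Lemma.

In this section $\overline X$ is a compact Riemann surface, $\Sigma$ is a finite non empty subset, and $U=\overline X\setminus\Sigma$. Let $f$ be a holomorphic section over $U$ of a hermitian vector bundle on $\overline X$.

**4.1 Definition.** *The local order $\rho_\xi$ of $f$ at $\xi\in\Sigma$ is the infimum of the $\beta>0$ such that $\log\|f\|\le|t_\xi|^{-\beta}$ near $\xi$. The total order of $f$ is $\sum_{\xi\in\Sigma}\rho_\xi$.*

Multiplying $\|f\|$ by a power of $|t_\xi|$ does not change $\rho_\xi$, and $\rho_\xi=0$ if $f$ is meromorphic at $\xi$. So the total order can be computed from the coordinates of $f$ in any meromorphic frame, and it does not change when points are added to $\Sigma$.

For two distinct points $y,\xi$ there is a real harmonic function on $\overline X\setminus\{y,\xi\}$ which equals $\log|t_y|$ near $y$ and $-\log|t_\xi|$ near $\xi$, up to functions harmonic at these points [FK, §II.4]. Choose weights $w_\xi>0$ with $\sum_{\xi\in\Sigma} w_\xi=1$. The weighted sum of these functions gives, for each $y\in U$, a harmonic function $g_y$ on $U\setminus\{y\}$ with
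$$g_y=\log|t_y|+\text{harmonic near }y,\qquad g_y=-w_\xi\log|t_\xi|+\text{harmonic near }\xi\in\Sigma .$$

In [Ga] growth is measured in Nevanlinna's way, with weights proportional to the multiplicities of a divisor with support $\Sigma$. By Jensen's formula, the characteristic function used there is, up to a constant factor and a bounded term,
$$T(R)=\int_{g_y=\log R}\log(1+\|f\|^2)\,d\mu_R ,$$
where $\mu_R$ is the probability measure proportional to $d^cg_y$. The *Nevanlinna order* is $\limsup_{R\to\infty}\log T(R)/\log R$.

Our $g_y$ is normalized so that $e^z$ has order one, as [Ga] requires. (A literal use of the $\log|t_y|^2$ written in [Ga, §4] would halve all orders, and $(e^z,e^{z^2})$ would contradict the theorem.) The next lemma serves only to show that our growth hypothesis follows from that of [Ga].

**4.2 Lemma.** *The total order is at most the Nevanlinna order.*

*Proof:* Suppose that $T(R)=O(R^\beta)$ with $\beta>0$. Near each $\xi$, choose the local parameter $t$ so that $g_y=-w_\xi\log|t|$ exactly. For large $R$, the curve $g_y=\log R$ is the union of the circles $|t|=R^{-1/w_\xi}$, and on each of them $\mu_R$ is uniform, of mass $w_\xi$.

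In a holomorphic frame at $\xi$, the function $u=\log(1+\sum|f_i|^2)$ is non negative and subharmonic, and it differs from $\log(1+\|f\|^2)$ by a bounded amount. So its mean on the circle $|t|=\varepsilon$ is $O(\varepsilon^{-\beta w_\xi})$.

Now $u(t_0)$ is at most the mean of $u$ on the disc $|t-t_0|\le|t_0|/2$. This is at most eight times its mean on the annulus $|t_0|/2\le|t|\le3|t_0|/2$. Hence $u(t_0)=O(|t_0|^{-\beta w_\xi})$, so $\rho_\xi\le\beta w_\xi$. Summing over $\xi$ gives the lemma. ∎

Fix distinct points $p_1,\dots,p_s,q\in U$ and a meromorphic function $x$ on $\overline X$ whose only pole is $q$. Let $(f_1,\dots,f_\ell)$ be a vector of holomorphic functions on $U$ of total order less than $\beta$. For large integers $N$, consider the functions
$$F=\sum_{i=1}^{\ell}\sum_{h=0}^{N-1}c_{ih}\,x^hf_i,\qquad c_{ih}\in\mathbb Z,\quad|c_{ih}|\le N^N. \tag{$*$}$$

**4.3 Theorem (Schwarz Lemma).** *Let $k\ge0$ and $\kappa$ be integers such that $\operatorname{ord}_{p_j}F\ge k$ for all $j$ and $\operatorname{ord}_qF\ge\kappa$. For each $j$, the coefficient $\gamma$ of $t_{p_j}^k$ in the expansion of $F$ at $p_j$ satisfies*
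$$\log|\gamma|\le\Big(N-\frac{sk+\kappa}{\beta}\Big)\log N+O(N+k+|\kappa|).$$
*The implied constant is independent of $N$, $k$, $\kappa$ and the $c_{ih}$.*

*Proof:* Since $\sum\rho_\xi<\beta$, we may choose the weights so that $\beta w_\xi>\rho_\xi$ for all $\xi$. By the hypotheses on the orders of $F$, the function
$$u=\log|F|-k\,(g_{p_1}+\dots+g_{p_s})-\kappa\, g_q$$
is subharmonic on all of $U$, and $u(p_j)=\log|\gamma|+O(k+|\kappa|)$.

Remove from $\overline X$ the discs $|t_\xi|<N^{-1/(\beta w_\xi)}$. On their boundaries, $x$ is bounded and $\log|f_i|\le|t_\xi|^{-\beta w_\xi}=N$. So $\log|F|\le N\log N+O(N)$ there. On the same boundaries, each of $g_{p_1},\dots,g_{p_s},g_q$ equals $\beta^{-1}\log N+O(1)$. The maximum principle for $u$ on the remaining compact region gives the result. ∎

## 5 Growth of Taylor coefficients.

**5.1 Definition.** *A series $\sum a_kt^k\in K[[t]]$ is an $LG$-germ of type $\alpha\ge0$ if there are constants $C_v\ge1$ with $\prod_vC_v<\infty$ such that, for all $k$,*
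$$|a_k|_v\le C_v^{k+1}|k!|_v^{-\alpha}\quad(v\in M_{fin}),\qquad |a_k|_v\le C_v^{k+1}\quad(v\in M_\infty).$$

Definition 5.1 of [Ga] asks for the first bound, with $C_v^k$, at almost all finite places, and for a positive radius of convergence at every place. Choosing large constants at the finitely many remaining places gives the form above.

**5.2 Lemma.** *If $n$ series satisfy these bounds with the same constants, the coefficients $b_k$ of their product satisfy*
$$|b_k|_v\le C_v^{k+n}|k!|_v^{-\alpha}\quad(v\in M_{fin}),\qquad |b_k|_v\le(2C_v)^{k+n}\quad(v\in M_\infty).$$

*Proof:* The coefficient $b_k$ is a sum of at most $2^{k+n}$ products, indexed by the decompositions $k=k_1+\dots+k_n$. For each of them, $k_1!\cdots k_n!$ divides $k!$. ∎

Finitely many $LG$-germs always admit common constants, so the $LG$-germs of type $\alpha$ form a ring.

We shall use Eisenstein's theorem (see [BG, §11.4]): *if $\sum a_kt^k\in K[[t]]$ is algebraic over $K(t)$, there is an integer $b\ge1$ with $b^{k+1}a_k\in O_K$ for all $k$.* It shows that a function in $\mathcal K$ which is regular at $p\in\overline X(K)$ expands there as an $LG$-germ of type $0$, hence of every type.

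We call a formal section of $E$ at $p$ an $LG$-germ of type $\alpha$ if its coordinates in a local algebraic frame are such germs. By the ring property, the frame does not matter. Nor does the parameter, by Lemma 5.2 with $\alpha=0$ applied to the powers of one parameter expanded in another.

## 6 $E$-sections and the auxiliary function.

**6.1 Definition.** *Let $p_1,\dots,p_s\in\overline X(K)$ be distinct and let $\alpha>0$. An $E$-section $f$ of type $\alpha$ consists of:*

*a) at each $p_j$, a formal section of $E$ over $K$ which is an $LG$-germ of type $\alpha$;*

*b) a set $S\subset M_\infty$ with $a\ge1$ elements and, for each $\tau\in S$, a holomorphic section $f_\tau$ of $E_\tau$ on an affine open set $U_\tau\subset\overline X_\tau$ containing the $p_j$. The section $f_\tau$ has the given germs at the $p_j$, and its total order is at most*
$$\rho=\frac{as}{d\alpha}.$$

Definition 6.1 of [Ga] asks that the Nevanlinna order be equal to $\rho$. By Lemma 4.2, this is a special case.

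Let $f$, $\sigma$ and $q$ be as in Theorem 1.1. We may suppose that $q\in\overline X(K)$. Indeed, extend $K$ and replace $S$ by the set of all embeddings above it. This changes neither $a/d$, nor the $LG$ condition, nor the transcendence degrees. We regard $K$ as a subfield of $\mathbb C$ through $\sigma$.

Choose a rational frame of $E$ which is a basis at $p_1,\dots,p_s,q$, and put $t=t_q$. The coordinates $f_1,\dots,f_m$ of $f$ satisfy a system
$$df/dt=Af,\qquad A\in M_m(\mathcal K)\ \text{ regular at }q.$$
Each $f_\tau$ solves the conjugate system, so it extends holomorphically to $q$. After adjusting $U_\tau$ by finitely many points, we may suppose that it contains $q$ and that the coordinates of $f_\tau$ are holomorphic on it. Thus we may take $E$ to be the trivial bundle. Put
$$\ell=\dim_{\mathcal K}\sum_{i}\mathcal K f_{i,\sigma},\qquad r=\dim_K\sum_iKf_{i,\sigma}(q),$$
and number the coordinates so that the first $\ell$ are linearly independent over $\mathcal K$. By analytic continuation, their expansions at each $p_j$ are independent too.

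By Riemann–Roch there is a non constant $x\in\mathcal K$ whose only pole is $q$. Let $\delta$ be the order of this pole. Formula $(*)$ now defines a formal germ $F$ over $K$ at each $p_j$. For each $\tau\in S$ it also defines a function $F_\tau$ with these germs, holomorphic on $U_\tau\setminus\{q\}$, with $\operatorname{ord}_qF_\tau\ge-\delta N$. The germs are non zero unless all the $c_{ih}$ vanish.

**6.2 Proposition.** *Let $\lambda$ be a positive integer with $\ell>d\lambda(\lambda+1)r$. For every large $N$ there is a non zero $F$ of the form $(*)$ with $\operatorname{ord}_qF_\sigma\ge(\lambda-\delta)N$.*

*Proof:* Write $A=\sum A_nt^n$. By Eisenstein's theorem there is an integer $b\geq 1$ such that the coefficients of $t^n$ in $A$ and in $t^\delta x$ become integral after multiplication by $b^{n+1}$.

Let $Y=\sum Y_nt^n$ be the matrix solution of $Y'=AY$ with $Y_0=I$. The recursion $(n+1)Y_{n+1}=\sum_{i\le n}A_iY_{n-i}$ shows that $b^nn!\,Y_n$ has entries in $O_K$. By Cauchy's existence theorem, $Y$ converges near $0$ under every embedding of $K$. Near $q$ we have $f_\sigma=Yf_\sigma(q)$.

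Put $\Delta=b^{(\lambda+1)N}(\lambda N)!$. For $h<N$, the first $\lambda N$ Taylor coefficients of
$$\Delta\, t^{\delta N}x^hY=\Delta\, t^{\delta(N-h)}(t^\delta x)^hY$$
have entries in $O_K$. By Cauchy's inequality on a small fixed circle, all conjugates of these entries are at most $N^{\lambda N}e^{O(N)}$ in absolute value.

The group $\Gamma=\sum_{i\le m}O_Kf_{i,\sigma}(q)\subset\mathbb C$ is free abelian of rank $dr$. Fix a basis of it. By the previous paragraph, the first $\lambda N$ Taylor coefficients of $\Delta\,t^{\delta N}F_\sigma$ lie in $\Gamma$. In the chosen basis they are given by $dr\lambda N$ integers of absolute value at most $N^{(\lambda+1)N}e^{O(N)}$. This list of integers therefore takes at most
$$\exp\big(d\lambda(\lambda+1)r\,N^2\log N+O(N^2)\big)$$
values.

There are more than $\exp(\ell N^2\log N)$ choices of integers $0\le c_{ih}\le N^N$. For large $N$, two of them give the same list, and their difference defines the required $F$. ∎

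## 7 Proof of the main theorem.

We keep the notation of §6, and let $\lambda$ be the least integer greater than $d\rho+a\delta$. It depends neither on $m$ nor on $A$.

**7.1 Theorem.** *We have $\ell\le d\lambda(\lambda+1)\,r$.*

*Proof of Theorem 1.1, assuming 7.1:* The monomials of degree at most $n$ in $f_1,\dots,f_m$ solve a linear system over $\mathcal K$ which is regular at $q$. They are $LG$-germs of type $\alpha$ by Lemma 5.2, and the local orders of the vector they form are at most those of $f$. So they form a horizontal $E$-section with the same $S$, $\alpha$ and $p_j$. Theorem 7.1 gives $\ell_n\le d\lambda(\lambda+1)r_n$ for every $n$, and Lemma 2.1 gives the equality of transcendence degrees.

If the image of $f_\sigma$ is Zariski dense, its $m$ coordinates are algebraically independent over $\mathcal K$, so both degrees equal $m$. ∎

*Proof of Theorem 7.1:* Suppose that the inequality fails. For large $N$, take $F$ from Proposition 6.2 and put
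$$k=\min_j\operatorname{ord}_{p_j}F .$$
Let $\gamma\in K^*$ be the leading coefficient of $F$ at a point $p_j$ where the minimum is attained.

The expansions of $f_1,\dots,f_m$ at $p_1$ span a module with basis $f_1,\dots,f_\ell$, and in this basis $\deg F\le\delta N$. So the Zero Lemma gives
$$0\le k\le CN,$$
with $C$ independent of $N$. In particular $\log k!\le k\log N+O(N)$. Fix $\beta>\rho$. We estimate $\gamma$ at every place.

– At the finite places, apply Lemma 5.2 to the products $x^hf_i$, which have at most $N$ factors. Since the $c_{ih}$ are integers, $|\gamma|_v\le C_v^{k+N}|k!|_v^{-\alpha}$. Hence
$$\sum_{v\in M_{fin}}\log|\gamma|_v\le d\alpha\,k\log N+O(N).$$

– For $\tau\in M_\infty\setminus S$, the same lemma gives
$$\log|\gamma|_\tau\le N\log N+O(N).$$

– For $\tau\in S$, apply the Schwarz Lemma to $F_\tau$, with $\kappa_\sigma=(\lambda-\delta)N$ and $\kappa_\tau=-\delta N$ for $\tau\ne\sigma$. It gives
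$$\log|\gamma|_\tau\le\Big(N-\frac{sk+\kappa_\tau}{\beta}\Big)\log N+O(N).$$

We have $\sum_{\tau\in S}\kappa_\tau=(\lambda-a\delta)N$ and $d\alpha=as/\rho$. Adding the estimates, the product formula yields
$$0\le\Big[as\Big(\frac1\rho-\frac1\beta\Big)k+dN-\frac{\lambda-a\delta}{\beta}\,N\Big]\log N+O(N).$$
Use $k\le CN$, divide by $N\log N$ and let $N\to\infty$:
$$\frac{\lambda-a\delta}{\beta}\le d+Cas\Big(\frac1\rho-\frac1\beta\Big).$$
The constant $C$ does not depend on $\beta$. Letting $\beta$ decrease to $\rho$ gives $\lambda\le d\rho+a\delta$, contrary to the choice of $\lambda$. ∎
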